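\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\aPic}{\widehat{\operatorname{Pic}}}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\newcommand{\ah}{\hat{h}^0}
\newcommand{\aH}{\hat{H}^0}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vL}{\overline{\mathbf{L}}}

\begin{document}

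\title{Pencils and the continuity of arithmetic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Moriwaki's theorem that the volume
function on a projective arithmetic variety is continuous.
The base-point-free pencil trick shows that the logarithm of the number of
small sections is almost convex in the direction of a pencil, and convexity
turns a bound on growth into a bound on differences.
This yields Moriwaki's basic estimate without its logarithmic error term,
for arbitrary continuous metrics and arbitrary singularities.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\ov{L}$ be a hermitian invertible sheaf on a projective arithmetic
variety $X$ of dimension $d$. Write
\[
\ah(\ov{L}) = \log \# \{ s \in H^0(X, L) \mid \Vert s \Vert_{\sup} \leq 1 \}
\quad\text{and}\quad
\avol(\ov{L}) = \limsup_{m \to \infty} \frac{\ah(m\ov{L})}{m^d/d!}.
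\]
Moriwaki introduced the volume $\avol$ in \cite{MoCont}. His main theorem
\cite[Theorem~5.4]{MoCont} is the following statement for $C^{\infty}$-metrics.
Here metrics need only be continuous, and $X$ is not assumed to be normal
or generically smooth.

\begin{IntroTheorem}[cf. Proposition~\ref{prop:hom} and Theorem~\ref{thm:cont}]
\label{thm:A}
The volume extends to a function $\avol : \aPic(X) \otimes \QQ \to \RR$
which is positively homogeneous of degree $d$. For all
$\ov{L}, \ov{A}_1, \ldots, \ov{A}_r \in \aPic(X) \otimes \QQ$,
\[
\avol(\ov{L} + \epsilon_1 \ov{A}_1 + \cdots + \epsilon_r \ov{A}_r)
\longrightarrow \avol(\ov{L})
\quad\text{as $(\epsilon_1, \ldots, \epsilon_r) \to 0$ in $\QQ^r$.}
\]
\end{IntroTheorem}

Finiteness, homogeneity and continuity of the volume all follow at once
from a single estimate. In it, $\vert\cdot\vert$ is the maximum norm and
$\va \cdot \vL = a_1 \ov{L}_1 + \cdots + a_r \ov{L}_r$.

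\begin{IntroTheorem}[cf. Theorem~\ref{thm:estimate}]
\label{thm:B}
Given hermitian invertible sheaves $\ov{L}_1, \ldots, \ov{L}_r$ on $X$,
there is a constant $C$ such that
\[
\bigl\vert \ah(\va \cdot \vL) - \ah(\vb \cdot \vL) \bigr\vert
\leq C \, \vert \va - \vb \vert \, m^{d-1}
\]
for all integers $m \geq 1$ and all $\va, \vb \in \ZZ^r$ with
$\vert \va \vert, \vert \vb \vert \leq m$.
\end{IntroTheorem}

In particular,
$\ah(a\ov{L} + (b-c)\ov{A}) \leq \ah(a\ov{L} - c\ov{A}) + C b a^{d-1}$ for
$a \geq b \geq c \geq 0$ and $a \geq 1$. This is \cite[Theorem~C]{MoCont} with its
error term $D a^{d-1} \log(a)$ and its smoothness and positivity hypotheses removed.

\medskip
There are two earlier approaches to continuity.
Moriwaki \cite{MoCont, MoExt} resolves the singularities of $X_{\QQ}$ and
restricts sections to thickenings of a divisor. He controls the resulting
subnorms and quotient norms by Gromov's inequality, the Bouche--Tian theorem
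and the lattice point estimates of Gillet and Soul\'e, and he bounds growth by the
arithmetic Hilbert--Samuel theorem. Ikoma's later version
\cite[\S2]{Ikoma}, which allows base conditions, also relies on distortion functions
and has the same logarithmic term.
The other approach is due to Chen \cite{Chen}, who avoids this analysis and
refines the theorem to the continuity of limits of truncated Harder--Narasimhan polygons.
It rests on slope theory and on a convergence theorem for filtered linear series,
proved by Fujita approximation \cite{Chen} or by Okounkov bodies \cite{BC};
see \cite[\S6.4]{CM} for its development over adelic curves.
That theory also shows that the $\limsup$ above is a limit, a fact which
we neither use nor reprove.

The present proof needs none of these tools, nor any property of the geometric
volume. It uses the pigeonhole principle and textbook facts about projective schemes:
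coherence of direct images, Serre's theorem on global generation,
Hilbert polynomials, Noether normalization and the valuative criterion.

\medskip
The idea is easiest to see on a $d$-dimensional projective variety over a field.
If $P$ is an invertible sheaf generated by two sections, then there is an exact sequence
\[
0 \to M - P \to M \oplus M \to M + P \to 0
\]
for every invertible sheaf $M$. This is Castelnuovo's base-point-free pencil trick
(see \cite[Chapter~III, \S3]{ACGH}). It shows that $k \mapsto h^0(M + kP)$ is convex, so
\[
h^0(M + P) - h^0(M) \leq \frac{h^0(M + mP)}{m}.
\]
For $M = mL$ the right-hand side is $O(m^{d-1})$. After a birational modification,
any given invertible sheaf is dominated by a sum of such pencils, so that twisting
$mL$ by it also adds at most $O(m^{d-1})$ to $h^0$.

This argument never restricts a section to a divisor, and for that reason it
carries over to small sections. If the two generators satisfy
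$\max\{\vert u \vert, \vert v \vert\} = 1$, then the first map of the sequence
is an isometry at every complex point, and there are no norms to compare.

To our knowledge, this use of the pencil trick is new. The auxiliary steps
have precedents. Lemma~\ref{lem:residue} is a variant of the rescaling bounds in
\cite[Lemma~2.9]{Yuan} and \cite[\S2.1]{YZ}. The doubling in
Corollary~\ref{cor:doubling} is a standard device for approximately midpoint convex
functions (cf. \cite{NN}). Claim~\ref{claim:lower} is the usual evaluation at a dense set
of points of bounded height, as in \cite[\S2]{BC}. The conductor argument of
Lemma~\ref{lem:conductor} appears in \cite[\S5]{MoExt}. All of them are proved below.

\medskip
Section~1 contains the convexity inequality, Section~2 the proof of
Theorem~\ref{thm:B}, and Section~3 the deduction of Theorem~\ref{thm:A}.

\renewcommand{\thesubsubsection}{\arabic{subsubsection}}
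\subsection*{Conventions and terminology}

\subsubsection{}
A \emph{projective arithmetic variety} is an integral scheme $X$, projective and flat
over $\ZZ$. If $d = \dim X$, then $X_{\QQ}$ is integral of dimension $d - 1 \geq 0$.
Tensor products are written additively for invertible sheaves and
multiplicatively for sections. The $\ZZ$-module $H^0(X, L)$ is free of finite
rank, denoted by $h^0(L)$, and $H^0(X, L) \otimes \QQ = H^0(X_{\QQ}, L_{\QQ})$.

\subsubsection{}
A \emph{hermitian invertible sheaf} $\ov{L}$ is an invertible sheaf $L$ with a
continuous, conjugation invariant hermitian metric over $X(\CC)$. Their
isomorphism classes form the group $\aPic(X)$. Since $X_{\CC}$ is reduced,
$\Vert s \Vert_{\sup} = \max_{X(\CC)} \vert s \vert$ is a norm on $H^0(X, L) \otimes \RR$.
A section $s \in H^0(X, L)$ is \emph{small} if $\Vert s \Vert_{\sup} \leq 1$.
The small sections form a finite set $\aH(\ov{L})$ containing $0$, so
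$\ah(\ov{L}) = \log \# \aH(\ov{L}) \geq 0$.

\subsubsection{}
We write $\ov{L} \leq \ov{M}$ if $\ov{M} - \ov{L}$ has a non-zero small section.
This relation is transitive, and it is compatible with sums and with birational pull-backs.
Multiplying by that section, we see that it implies
$h^0(L) \leq h^0(M)$ and $\ah(\ov{L}) \leq \ah(\ov{M})$.

\section{Small sections along a pencil}

Throughout this section, $\ov{M}$ is a hermitian invertible sheaf on a
projective arithmetic variety $X$.

\begin{Lemma}
\label{lem:residue}
For every integer $q \geq 1$,
\[
\ah(\ov{M}) \leq \log \# \{ s \in H^0(X, M) \mid \Vert s \Vert_{\sup} \leq 2/q \}
+ h^0(M) \log q .
\]
\end{Lemma}

\begin{proof}
There are $q^{h^0(M)}$ residue classes modulo $q$ in $H^0(X, M)$.
If a class contains a small section $s_0$, then $s \mapsto (s - s_0)/q$ maps
the small sections of that class injectively to sections of norm at most $2/q$.
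\end{proof}

We call a hermitian invertible sheaf $\ov{P}$ a \emph{pencil} if $P$ is generated
by two global sections $u, v$ such that
\[
\max\{ \vert u \vert, \vert v \vert \} = 1 \quad\text{on $X(\CC)$.}
\]
Any two sections generating an invertible sheaf determine a unique such metric:
divide an arbitrary metric by $\max\{ \vert u \vert, \vert v \vert \}$.
If $\ov{P}$ is a pencil, then $\ov{P} \geq 0$, and $l\ov{P}$ is a pencil with
generators $u^l, v^l$ for every $l \geq 1$.

\begin{Proposition}[Pencil inequality]
\label{prop:pencil}
If $\ov{P}$ is a pencil, then
\[
\ah(\ov{M}) \leq \frac{\ah(\ov{M} - \ov{P}) + \ah(\ov{M} + \ov{P})}{2} + h^0(M) \log 4 .
\]
\end{Proposition}

\begin{proof}
Put $S = \{ s \in H^0(X, M) \mid \Vert s \Vert_{\sup} \leq 1/2 \}$ and consider the map
\[
S \times S \longrightarrow \aH(\ov{M} + \ov{P}), \qquad (s, t) \longmapsto us + vt .
\]
Fix a point $(s_0, t_0)$ in one of its fibers. Any $(s,t)$ in that fiber satisfies
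$u(s - s_0) = v(t_0 - t)$. Hence $(s - s_0)/v$ and $(t_0 - t)/u$, defined where
$v$ and $u$ respectively generate $P$, glue to a section $w \in H^0(X, M - P)$ with
\[
s = s_0 + vw, \qquad t = t_0 - uw .
\]
Thus $w$ determines $(s,t)$. Moreover $w$ is small, because
\[
\vert w \vert = \max\{ \vert vw \vert, \vert uw \vert \}
= \max\{ \vert s - s_0 \vert, \vert t - t_0 \vert \} \leq 1
\]
on $X(\CC)$. Every fiber therefore has at most $\#\aH(\ov{M} - \ov{P})$ elements, and
\[
2 \log \# S \leq \ah(\ov{M} - \ov{P}) + \ah(\ov{M} + \ov{P}).
\]
Now apply Lemma~\ref{lem:residue} with $q = 4$.
\end{proof}

When the step is doubled repeatedly, the error terms form a geometric series.

\begin{Corollary}
\label{cor:doubling}
If $\ov{P}$ is a pencil and $k \geq 1$ is a power of $2$, then
\[
\ah(\ov{M} + \ov{P}) - \ah(\ov{M}) \leq
\frac{\ah(\ov{M} + k\ov{P})}{k} + h^0(M + kP) \log 16 .
\]
\end{Corollary}

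\begin{proof}
Set $\Delta(l) = \ah(\ov{M} + l\ov{P}) - \ah(\ov{M})$ and $E = h^0(M + kP) \log 4$.
For $1 \leq l \leq k$, Proposition~\ref{prop:pencil} applied to
$\ov{M} + l\ov{P}$ and the pencil $l\ov{P}$ gives
$\Delta(l) \leq \Delta(2l)/2 + E$, that is,
\[
\frac{\Delta(l)}{l} - \frac{\Delta(2l)}{2l} \leq \frac{E}{l}.
\]
Summing over the powers of two $l = 1, 2, 4, \ldots$ with $l < k$, we obtain
$\Delta(1) \leq \Delta(k)/k + 2E$. Finally, $\Delta(k) \leq \ah(\ov{M} + k\ov{P})$.
\end{proof}

\section{Variation of the number of small sections}

From now on, $X$ is a projective arithmetic variety of dimension $d$.
Two lemmas precede the main estimate. The first provides enough pencils on a
birational model of $X$.

\begin{Lemma}
\label{lem:model}
There are a birational morphism $\mu : Y \to X$ of projective arithmetic varieties
and a sum $\ov{H}$ of $d$ pencils on $Y$ with the following properties.
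\begin{enumerate}
\item
For every hermitian invertible sheaf $\ov{L}$ on $X$, we have
$\mu^*\ov{L} \leq c\ov{H}$ for all large integers $c$.

\item
There is a constant $C_0$ such that $h^0(mH) \leq C_0 m^{d-1}$ and
$\ah(m\ov{H}) \leq C_0 m^d$ for all $m \geq 1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $n = d - 1$ and let $A$ be a very ample invertible sheaf on $X$.
By Noether normalization over the infinite field $\QQ$, and after clearing denominators, there are
$x_0, \ldots, x_n \in H^0(X, A)$ which have no common zero on $X_{\QQ}$ and
define a finite surjective morphism $X_{\QQ} \to \PP^n_{\QQ}$.
Let $Y \subseteq X \times (\PP^1_{\ZZ})^n$ be the reduced closure of the graph of
\[
\bigl( (x_0 : x_1), \ldots, (x_0 : x_n) \bigr) :
\{ x_0 \neq 0 \} \longrightarrow (\PP^1_{\ZZ})^n ,
\]
with projections $\mu : Y \to X$ and $f : Y \to (\PP^1_{\ZZ})^n$.
Then $Y$ is a projective arithmetic variety and $\mu$ is birational.
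The morphism $f$ is proper and dominant, hence surjective.
(If $n = 0$, then $Y = X$ and $f$ is the structure morphism.)

For $1 \leq i \leq n$, let $\ov{P}_i$ be the pull-back of $\OO(1)$ from the
$i$-th factor $\PP^1_{\ZZ}$, made into a pencil by the two coordinates $u_i, v_i$.
Omitting $\mu^*$ on sections, we have $u_i x_i = v_i x_0$ on $Y$.
Let $\ov{P}_0$ be $\OO_Y$, made into a pencil by $u_0 = 1$ and $v_0 = 2$, so that
$\vert u_0 \vert = 1/2$. We define
\[
\ov{H} = \ov{P}_0 + \cdots + \ov{P}_n
\quad\text{and}\quad
u = u_0 \cdots u_n \in H^0(Y, H).
\]

\medskip
(1) The rational section $u/x_0$ of $H - \mu^*A$ is regular on $Y_{\QQ}$.
This is clear where $x_0 \neq 0$, and where $x_i \neq 0$ for some $i \geq 1$ it follows from
$u_i/x_0 = v_i/x_i$. Choose $e \geq 1$ and a non-zero $t \in H^0(X, eA - L)$.
Then $t \, (u/x_0)^e$ is a non-zero section of $eH - \mu^*L$ on $Y_{\QQ}$, and
some positive integer multiple $t'$ of it extends to $Y$.
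If $j \geq 0$ is an integer with $\Vert t' \Vert_{\sup} \leq 2^j$, then $t' u_0^j$ is small. Hence
$\mu^*\ov{L} \leq e\ov{H} + j\ov{P}_0 \leq c\ov{H}$ for $c \geq e + j$.

\medskip
(2) The sheaf $H_{\QQ}$ embeds in an ample invertible sheaf on $Y_{\QQ}$, whose
Hilbert polynomial has degree $n$. Thus $h^0(mH) = O(m^{d-1})$.
For $\ah$ we need a lower bound on norms.

\begin{Claim}
\label{claim:lower}
Every non-zero $s \in H^0(Y, mH)$ satisfies $\Vert s \Vert_{\sup} \geq 2^{-m}$.
\end{Claim}

The zero locus of $s$ in $Y_{\QQ}$ is empty or of dimension less than $n$, so its image is
not dense in $(\PP^1_{\QQ})^n$. The points
$((1 : \zeta_1), \ldots, (1 : \zeta_n))$ with all $\zeta_i$ roots of unity are dense.
As $f$ is surjective, there are a number field $K$ and a point $y \in Y(K)$ above
one of them with $s(y) \neq 0$. By properness, $y$ extends to a morphism
$y : \Spec(O_K) \to Y$.

For $i \geq 1$, the module $y^*P_i$ is generated by $y^*u_i$ and
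$y^*v_i = \zeta_i \, y^*u_i$, hence by $y^*u_i$ alone. So $y^*u$ generates $y^*H$, and
$y^*s = \alpha \, (y^*u)^m$ with $0 \neq \alpha \in O_K$.
Since the norm of $\alpha$ is a non-zero integer, some embedding
$\sigma : K \to \CC$ has $\vert \sigma(\alpha) \vert \geq 1$.
At the corresponding point of $Y(\CC)$ we have
$\vert u_i \vert = \vert v_i \vert = 1$ for $i \geq 1$ and $\vert u_0 \vert = 1/2$.
Therefore $\vert s \vert = \vert \sigma(\alpha) \vert \, 2^{-m} \geq 2^{-m}$ at that point,
which proves the claim.

\medskip
Take $q = 2^{m+2}$. By the claim, $0$ is the only section of $mH$ of norm at most $2/q$.
Lemma~\ref{lem:residue} now gives
$\ah(m\ov{H}) \leq h^0(mH) \, (m+2) \log 2 = O(m^d)$.
\end{proof}

The second lemma lets us return from $Y$ to $X$. It is needed only because $X$ may fail to be normal.

\begin{Lemma}
\label{lem:conductor}
Let $\mu : Y \to X$ be a birational morphism of projective arithmetic varieties.
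There is a hermitian invertible sheaf $\ov{B} \geq 0$ on $X$ such that
\[
\ah(\mu^*(\ov{M} - \ov{B})) \leq \ah(\ov{M}) \leq \ah(\mu^*\ov{M})
\]
for every hermitian invertible sheaf $\ov{M}$ on $X$.
\end{Lemma}

\begin{proof}
Pull-back of sections is injective, and it preserves sup-norms because
$Y(\CC) \to X(\CC)$ is surjective. This gives the second inequality.

The coherent sheaf $\mu_*\OO_Y/\OO_X$ vanishes at the generic point, so its annihilator
$J \subseteq \OO_X$ is non-zero. For a sufficiently ample $B$ there is a non-zero
$\beta \in H^0(X, J \otimes B) \subseteq H^0(X, B)$. Give $B$ a metric for which
$\beta$ is small. Since $J \cdot \mu_*\OO_Y \subseteq \OO_X$, multiplication by $\beta$
is an injection
\[
H^0(Y, \mu^*(M - B)) = H^0(X, (M - B) \otimes \mu_*\OO_Y) \longrightarrow H^0(X, M),
\]
and it takes small sections to small sections.
\end{proof}

\begin{Theorem}
\label{thm:estimate}
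Given hermitian invertible sheaves $\ov{L}_1, \ldots, \ov{L}_r$ on $X$,
there is a constant $C$ such that
\[
\bigl\vert \ah(\va \cdot \vL) - \ah(\vb \cdot \vL) \bigr\vert
\leq C \, \vert \va - \vb \vert \, m^{d-1}
\]
for all integers $m \geq 1$ and all $\va, \vb \in \ZZ^r$ with
$\vert \va \vert, \vert \vb \vert \leq m$.
\end{Theorem}

\begin{proof}
One can walk from $\vb$ to $\va$ inside $[-m, m]^r$ in $\vert \va - \vb \vert$ steps
belonging to $\{0, \pm 1\}^r$. By symmetry, it is therefore enough to prove
$\ah(\va \cdot \vL) - \ah(\vb \cdot \vL) \leq C m^{d-1}$ when
$\va - \vb \in \{0, \pm 1\}^r$.

Take $\mu$, $\ov{H}$ and $C_0$ from Lemma~\ref{lem:model}, and $\ov{B}$ from
Lemma~\ref{lem:conductor}. Fix an integer $c \geq 1$ such that
\[
\mu^*(\ve \cdot \vL + \ov{B}) \leq c\ov{H}
\quad\text{for all $\ve \in \{0, \pm 1\}^r$.}
\]
These choices do not depend on $\va$, $\vb$ or $m$.
Put $\ov{M} = \mu^*(\vb \cdot \vL - \ov{B})$.
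Taking $\ve = \va - \vb$, we get $\mu^*(\va \cdot \vL) \leq \ov{M} + c\ov{H}$.
Hence, by Lemma~\ref{lem:conductor},
\begin{equation}
\label{eqn:reduction}
\ah(\va \cdot \vL) - \ah(\vb \cdot \vL) \leq \ah(\ov{M} + c\ov{H}) - \ah(\ov{M}).
\tag{\theTheorem.1}
\end{equation}
We also have $\ov{M} \leq mc\ov{H}$, because $\vb$ is a sum of $m$ elements of
$\{0, \pm 1\}^r$ and $\ov{B} \geq 0$.

We pass from $\ov{M}$ to $\ov{M} + c\ov{H}$ by adding $cd$ pencils one at a time.
Each step adds a pencil $\ov{P} \leq \ov{H}$ to some $\ov{N} \leq (m+1)c\ov{H}$.
Let $k$ be the power of $2$ with $m \leq k < 2m$, and put $l = 2c + 2$.
Then $\ov{N} + k\ov{P} \leq lm\ov{H}$, so Corollary~\ref{cor:doubling} gives
\[
\ah(\ov{N} + \ov{P}) - \ah(\ov{N})
\leq \frac{\ah(lm\ov{H})}{m} + h^0(lmH) \log 16
\leq C_0 (l^d + l^{d-1} \log 16) \, m^{d-1}.
\]
Adding up the $cd$ steps and using \eqref{eqn:reduction}, we obtain the theorem with
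$C = cd \, C_0 (l^d + l^{d-1} \log 16)$.
\end{proof}

\section{Homogeneity and continuity of the volume}

We first check that the volume makes sense with rational coefficients.

\begin{Proposition}
\label{prop:hom}
For $\ov{L} \in \aPic(X)$, the volume $\avol(\ov{L})$ is finite, and
$\avol(p\ov{L}) = p^d \, \avol(\ov{L})$ for all integers $p \geq 0$.
Consequently $\avol$ extends uniquely to $\aPic(X) \otimes \QQ$ so that this identity
holds for all rational $p \geq 0$.
\end{Proposition}

\begin{proof}
Theorem~\ref{thm:estimate} with $r = 1$ gives $\ah(m\ov{L}) \leq \ah(0) + Cm^d$,
so the volume is finite. Clearly $\avol(0) = 0$, since $d \geq 1$.
For $p \geq 1$ and $k = \lfloor m/p \rfloor$, the same theorem gives
\[
\bigl\vert \ah(m\ov{L}) - \ah(kp\ov{L}) \bigr\vert \leq C p \, m^{d-1}.
\]
Divide by $m^d/d!$ and let $m \to \infty$. Then $k$ runs through all large integers and
$k/m \to 1/p$, so $\avol(\ov{L}) = p^{-d} \, \avol(p\ov{L})$.

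The extension has to be $\avol(\ov{L} \otimes (1/p)) = p^{-d} \, \avol(\ov{L})$.
This is well defined: if $\ov{L} \otimes (1/p) = \ov{L}' \otimes (1/p')$, then
$jp'\ov{L} = jp\ov{L}'$ for some $j \geq 1$, whence
$(p')^d \, \avol(\ov{L}) = p^d \, \avol(\ov{L}')$.
Its homogeneity follows from the integral case.
\end{proof}

\begin{Theorem}[Continuity of volume]
\label{thm:cont}
Given $\ov{L}_1, \ldots, \ov{L}_r \in \aPic(X) \otimes \QQ$, there is a constant $C'$ such that
\[
\bigl\vert \avol(\va \cdot \vL) - \avol(\vb \cdot \vL) \bigr\vert \leq C' \vert \va - \vb \vert
\]
for all $\va, \vb \in \QQ^r$ with $\vert \va \vert, \vert \vb \vert \leq 1$.
In particular, for $\ov{L}, \ov{A}_1, \ldots, \ov{A}_r \in \aPic(X) \otimes \QQ$ and
rational $\epsilon_i \in [-1, 1]$,
\[
\avol(\ov{L} + \epsilon_1 \ov{A}_1 + \cdots + \epsilon_r \ov{A}_r)
= \avol(\ov{L}) + O\bigl( \max_i \vert \epsilon_i \vert \bigr).
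\]
\end{Theorem}

\begin{proof}
By homogeneity we may multiply the $\ov{L}_i$ by a common positive integer and
assume that they come from $\aPic(X)$. Let $C$ be their constant in
Theorem~\ref{thm:estimate}, and let $p \geq 1$ be a common denominator of $\va$ and $\vb$.
For all $m \geq 1$,
\[
\bigl\vert \ah(mp\,\va \cdot \vL) - \ah(mp\,\vb \cdot \vL) \bigr\vert
\leq C \, \vert \va - \vb \vert \, (mp)^d .
\]
Divide by $(mp)^d/d!$. The upper limits of the two resulting sequences are
$\avol(\va \cdot \vL)$ and $\avol(\vb \cdot \vL)$, so the first assertion holds with
$C' = d! \, C$. For the second, apply it to the family
$(\ov{L}, \ov{A}_1, \ldots, \ov{A}_r)$ and the vectors
$(1, \epsilon_1, \ldots, \epsilon_r)$ and $(1, 0, \ldots, 0)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. The invariance of the volume under
birational pull-back and under a fixed twist, which in \cite[\S4]{MoCont} has to be
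established before continuity, is here a by-product.

\begin{Corollary}
Let $\mu : Y \to X$ be a birational morphism of projective arithmetic varieties, and
let $\ov{L}, \ov{N} \in \aPic(X)$. Then
\[
\ah(\mu^*(m\ov{L} + \ov{N})) = \ah(m\ov{L}) + O(m^{d-1}).
\]
In particular, $\avol(\mu^*\ov{L}) = \avol(\ov{L})$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:conductor}, the left-hand side lies between
$\ah(m\ov{L} + \ov{N})$ and $\ah(m\ov{L} + \ov{N} + \ov{B})$.
Both are $\ah(m\ov{L}) + O(m^{d-1})$ by Theorem~\ref{thm:estimate} for the family
$(\ov{L}, \ov{N}, \ov{B})$.
\end{proof}

\end{document}
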